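\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Beyond mutually unbiased bases: asymptotically optimal tomography with $d+1$ bases and star-product scheme in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The star-product scheme built on mutually unbiased bases (MUBs) recovers a $d$-level state from $d+1$ projective measurements with the least possible error of linear reconstruction. It presupposes a full set of MUBs, which is known only when $d$ is a prime power. We construct, in every dimension, exactly $d+1$ orthonormal bases with explicit quantizers whose orientation-averaged mean squared error is within a factor $1+O(d^{-1/5})$ of the MUB value. Earlier general constructions reaching that value use about $2d$ bases for odd $d$ and $3d$ for even $d$. We also prove that every dimension admits $d+1$ informationally complete bases with all cross overlaps equal to $(1+O(d^{-1/5}))/d$. Finally, we show that the MUB quantizer, kernels and product relations hold exactly, with weights, for $(2+o(1))d$ bases, whatever the parity of $d$.
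\end{abstract}

\section{Introduction}

A quantum state can be specified by probabilities that are measured directly. For a system with $d$ levels, such as a spin $(d-1)/2$, projective measurements in at least $d+1$ bases are needed. A full set of mutually unbiased bases (MUBs) attains this number \cite{ivanovic,wf} and also minimizes the statistical error of linear reconstruction \cite{scott,rs}. Filippov and Man'ko \cite{fm} cast MUB-tomography as a star-product scheme \cite{mmm}. They found its quantizer and kernels and derived relations among products of MUB-projectors, under the assumption that a full set is given. Such sets are known only in prime-power dimensions \cite{review}, and recent computer-assisted work excludes them for $d=6$ \cite{openai,cwt}.

Several substitutes have been studied. One may keep the optimal error and use more bases. Roy and Scott \cite{rs} showed that this amounts to finding a weighted 2-design made of bases, and that $d+2$ bases suffice if $d+1$ is a prime power. The best general bound known to us is that of McConnell and Gross \cite{mg}: $(2+o(1))d$ bases for odd $d$ and $(3+o(1))d$ for even $d$. One may instead keep $d+1$ bases and ask for informational completeness, which is possible in every dimension \cite{xiao}. Or one may give up projective measurements. Jasper and Mixon \cite{jm} used a prime close to $d$ to obtain an optimal generalized measurement with $d^2+O(d^{1.525})$ outcomes, and Zhu and Wang \cite{zw} studied stable measurements with $d^2$ outcomes.

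Unbiasedness itself can also be relaxed. Klappenecker, R\"otteler, Shparlinski and Winterhof \cite{krsw} call $d+1$ orthonormal bases approximately mutually unbiased if the squared moduli of all cross inner products are at most $(1+o(1))/d$. They constructed such bases when $d+1$ is prime. The estimates for arbitrary $d$ in \cite{krsw,sw} do not reach this bound.

Our purpose is to free MUB-tomography from its existence hypothesis. The main result, Proposition 1, combines the minimal number $d+1$ of bases with asymptotically optimal error in all dimensions. Proposition 2 gives approximately mutually unbiased bases, in the sharp sense of \cite{krsw}, in all dimensions. To our knowledge, neither statement was known. Proposition 3 lowers the constant 3 of \cite{mg} to 2.

The plan is the following. Section 2 defines the error of a scheme. Section 3 contains the main construction, and Section 4 treats approximate unbiasedness. Section 5 is devoted to the star product. Section 6 gives an example and comments on Stern--Gerlach measurements. Section 7 concludes.

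\section{Mutually unbiased bases and the error of tomography}

Below, $\|\cdot\|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of an operator, and $\|\cdot\|_{\op}$ is the operator norm. All constants implied by $O(\cdot)$ are absolute.

Take $m$ orthonormal bases $\{|a\alpha\rangle\}_{\alpha=0}^{d-1}$ of $\mathbb{C}^d$, $d\ge2$, with projectors $\Pi_{a\alpha}$. The symbol of an operator $X$ is $f_X(a,\alpha)=\Tr[X\Pi_{a\alpha}]$. Hermitian operators $D_{a\alpha}$ are called quantizers if
\begin{equation}\label{rec}
X=\sum_{a,\alpha}f_X(a,\alpha)D_{a\alpha}\qquad\text{for all }X.
\end{equation}
A symbol contains at most $m(d-1)+1$ independent numbers, so $m\ge d+1$. For a full set of MUBs, where $m=d+1$ and $|\langle a\alpha|b\beta\rangle|^2=1/d$ for $a\ne b$, one can take $D_{a\alpha}=\Pi_{a\alpha}-I/(d+1)$ \cite{fm}.

We use the error criterion of \cite{scott,rs} and recall its evaluation. Measure $N_a$ copies of a state in the basis $a$, with $N=\sum_aN_a$, and insert the observed frequencies into (\ref{rec}). Let $\mathcal E$ be the mean squared Hilbert--Schmidt error for the state $U\rho U^\dagger$, averaged over Haar-distributed $U$. Put
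\[
\widetilde\Pi_{a\alpha}=\Pi_{a\alpha}-\frac Id,\qquad
\widetilde D_{a\alpha}=D_{a\alpha}-\frac1d\sum_\beta D_{a\beta},\qquad
\Delta_a=\sum_\alpha\|\widetilde D_{a\alpha}\|^2 .
\]
The Haar average of the product of two different outcome probabilities of one basis is $\kappa/d$, where $\kappa=(d-\Tr\rho^2)/(d^2-1)$. The rows of a multinomial covariance matrix sum to zero. Hence the averaged covariance of the frequencies is $\kappa(\delta_{\alpha\beta}-1/d)/N_a$, and $\mathcal E=\kappa\sum_a\Delta_a/N_a$. Bases with $\Delta_a=0$ need not be measured and are omitted.

The best allocation is $N_a=N\tau_a/(d+1)$ with $\tau_a=(d+1)\sqrt{\Delta_a}/\sum_b\sqrt{\Delta_b}$. Rounding up costs at most $m$ extra copies. This allocation gives
\begin{equation}\label{eta}
\mathcal E=\eta\,\frac{(d+1)(d-\Tr\rho^2)}{N},\qquad
\sqrt\eta=\frac{\sum_a\sqrt{\Delta_a}}{(d+1)\sqrt{d-1}} .
\end{equation}
The factor $\eta$ does not depend on $\rho$. For MUBs, $\Delta_a=d-1$ and $\eta=1$.

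For traceless $X$, formula (\ref{rec}) reads $X=\sum\Tr[X\widetilde\Pi_{a\alpha}]\widetilde D_{a\alpha}$. Taking the trace of this identity map gives $\sum\Tr[\widetilde\Pi_{a\alpha}\widetilde D_{a\alpha}]=d^2-1$. Since $\sum_\alpha\|\widetilde\Pi_{a\alpha}\|^2=d-1$, expanding the squares yields
\begin{equation}\label{dist}
\frac1{d^2-1}\sum_{a,\alpha}\frac1{\tau_a}\big\|\widetilde D_{a\alpha}-\tau_a\widetilde\Pi_{a\alpha}\big\|^2=\eta-1 .
\end{equation}
Thus $\eta\ge1$ for any number of bases, whether or not a full set of MUBs exists.

\section{Tomography with $d+1$ bases}

Write $d=p+k$, where $p\equiv3\pmod4$ is prime and $1\le k\le p$. Split $\mathbb C^d=\mathcal P\oplus\mathcal Q$, with orthonormal bases $\{|x\rangle\}_{x\in\mathbb Z_p}$ of $\mathcal P$ and $\{q_j\}_{j=0}^{k-1}$ of $\mathcal Q$. A Hermitian operator then has the form
\[
X=\begin{pmatrix}A&B\\B^\dagger&C\end{pmatrix},\qquad b_j=Bq_j\in\mathcal P .
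\]
The large block $A$ will be found from the MUBs of $\mathcal P$. These consist of $\{|x\rangle\}$ and the $p$ bases \cite{ivanovic}
\[
v_{a\xi}=\frac1{\sqrt p}\sum_{x\in\mathbb Z_p}\omega^{ax^2+\xi x}|x\rangle,\qquad \omega=e^{2\pi\ii/p},\quad a,\xi\in\mathbb Z_p .
\]
The difficulty is that $d+1$ bases leave no spare data, so $B$ and $C$ must be recovered stably from a square linear system. We arrange this system to be block triangular. Half of $B$ is read by mixing $k$ vectors of each basis $\{v_{a\xi}\}_\xi$ with $\mathcal Q$. The other half, and then $C$, are read from $k$ further bases.

\subsection{Auxiliary rotations}

Fix $s=20/101$ and $c=99/101$, so that $s^2+c^2=1$. For orthonormal vectors $w,q$, let $R(w,q)$ be the unitary that sends $w\mapsto cw+sq$ and $q\mapsto cq-sw$, and fixes their orthogonal complement. Put $z=sq-(1-c)w$. If $y\perp q$, then $Ry=y+\langle w|y\rangle z$, and therefore
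\begin{align}
\langle Ry|X|Ry\rangle&=\langle y|X|y\rangle+2\re\big(\langle w|y\rangle\langle y|X|z\rangle\big)+|\langle w|y\rangle|^2\langle z|X|z\rangle,\label{rot}\\
\langle z|X|z\rangle&=s^2\langle q|X|q\rangle-2s(1-c)\re\langle w|X|q\rangle+(1-c)^2\langle w|X|w\rangle.\label{rot2}
\end{align}

\textbf{Lemma}. There are $k$ orthonormal bases $\{g_{lj}\}_{j=0}^{k-1}$ of $\mathcal Q$, $l=0,\dots,k-1$, with two properties.
\begin{itemize}
\item[(a)] For $j\ne l$, $\sum_{j'}|\langle q_{j'}|g_{lj}\rangle|\le2$.
\item[(b)] On Hermitian matrices $C$ with zero diagonal, the map $C\mapsto t=(\langle g_{lj}|C|g_{lj}\rangle)_{j\ne l}$ is a bijection onto $\mathbb R^{k(k-1)}$, and $\|C\|\le10\sqrt k\,\|t\|$.
\end{itemize}

\textit{Proof}. For $k=1$ take $g_{00}=q_0$. Let $k\ge2$. The smallest Sylvester--Hadamard matrix of order at least $k$ has order at most $2(k-1)$. Let $h$ be its upper left $k\times k$ corner, with the diagonal replaced by zeros. Then $\|h\|_{\op}\le\sqrt{2(k-1)}+1\le3\sqrt{k-1}$. Define
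\[
w_l=\frac{e^{\ii\pi/4}}{\sqrt{k-1}}\,hq_l,\qquad g_{lj}=R(w_l,q_l)\,q_j .
\]
The sum in (a) is at most $1+s+(1-c)<2$.

By (\ref{rot}), $t=t'+t''$ with $t'_{lj}=2s\,h_{jl}\re(e^{-\ii\pi/4}C_{jl})/\sqrt{k-1}$. Every complex number $\zeta$ satisfies $[\re(e^{-\ii\pi/4}\zeta)]^2+[\re(e^{-\ii\pi/4}\bar\zeta)]^2=|\zeta|^2$. Hence $\|t'\|=\sqrt2\,s\|C\|/\sqrt{k-1}$. For fixed $l$, equations (\ref{rot}), (\ref{rot2}) and $C_{ll}=0$ bound the norm of $(t''_{lj})_{j\ne l}$ by
\[
\frac{(1-c)\,[2+2s+(1-c)]}{\sqrt{k-1}}\|Cw_l\|\le\frac{3(1-c)}{\sqrt{k-1}}\|Cw_l\| .
\]
Moreover, $\sum_l\|Cw_l\|^2=\|Ch\|^2/(k-1)\le9\|C\|^2$. It follows that
\[
\|t\|\ge\frac{\sqrt2\,s-9(1-c)}{\sqrt{k-1}}\|C\|\ge\frac{\|C\|}{10\sqrt{k-1}} .
\]
The map is thus injective between real spaces of the same dimension, hence bijective. $\blacksquare$

\subsection{Scanning procedure}

Partition $\mathbb Z_p$ into nonempty sets $G_0,\dots,G_{k-1}$, each of size at most $2p/k$. Their indices are read modulo $k$. Let $\varphi_x=1$ for $1\le x\le(p-1)/2$, and $\varphi_x=\ii$ for all other $x$, including $x=0$. For $0\le l,j\le k-1$ put
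\[
w_{lj}=\frac1{\sqrt{|G_{j+l}|}}\sum_{x\in G_{j+l}}\varphi_x\,\omega^{jx}|x\rangle,\qquad
R_l=\prod_{j=0}^{k-1}R(w_{lj},q_j).
\]
The factors of $R_l$ act in mutually orthogonal planes. We measure the following $1+p+k=d+1$ orthonormal bases.
\begin{itemize}
\item[(0)] The reference basis $\{|x\rangle\}\cup\{q_j\}$.
\item[(1)] For each $a\in\mathbb Z_p$, the vectors $u^\pm_{aj}=(v_{aj}\pm q_j)/\sqrt2$ with $0\le j<k$, together with $v_{a\xi}$ for $k\le\xi<p$.
\item[(2)] For each $l=0,\dots,k-1$, the vectors $R_l|x\rangle$ with $x\in\mathbb Z_p$, together with $R_lg_{lj}$ for $0\le j<k$.
\end{itemize}

\subsection{Reconstruction procedure}

\textbf{Proposition 1}. The bases (0)--(2) admit quantizers with
\begin{equation}\label{main}
1\le\sqrt\eta\le1+O\Big(\sqrt{k/d}+k^{3/2}/d\Big).
\end{equation}
Consequently, every dimension $d\ge2$ admits a scheme of exactly $d+1$ orthonormal bases with $\eta=1+O(d^{-1/5})$.

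\textit{Proof}. Let $f$ be an arbitrary real array indexed by the $d(d+1)$ basis vectors. Let $f^{(0)},f^{(1)},f^{(2)}$ be its parts of the three types, and put
\[
\mathcal N=\sqrt p\,\|f^{(0)}\|+\|f^{(1)}\|+\sqrt{p/k}\,\|f^{(2)}\| .
\]
Steps 1--4 define blocks $A,B,C$ linearly in $f$. Each step returns the correct quantities when $f$ is the symbol of a Hermitian operator $X$. The norm estimates hold for every $f$.

\emph{Step 1: the block $A$ and the diagonal of $C$.} Read $A_{xx}$ and $C_{jj}$ from $f^{(0)}$. Set
\[
\gamma_{aj}=f(u^+_{aj})+f(u^-_{aj})-C_{jj}\quad(j<k),\qquad \gamma_{a\xi}=f(v_{a\xi})\quad(\xi\ge k).
\]
For a symbol, $\gamma_{a\xi}=\langle v_{a\xi}|A|v_{a\xi}\rangle$ for all $\xi$. MUB-reconstruction in $\mathcal P$ gives
\begin{equation}\label{A}
A=\sum_xA_{xx}|x\rangle\langle x|+\sum_{a,\xi}\gamma_{a\xi}\Big(|v_{a\xi}\rangle\langle v_{a\xi}|-\frac{I_{\mathcal P}}p\Big).
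\end{equation}
The operators in parentheses have zero diagonal and are orthogonal for different $a$. For fixed $a$, their Gram matrix $\delta_{\xi\xi'}-1/p$ is a projector. Therefore
\begin{equation}\label{Anorm}
\|A\|^2\le\sum_xA_{xx}^2+\|\gamma\|^2 .
\end{equation}
As $\|\gamma\|\le\sqrt2\|f^{(1)}\|+\sqrt p\|f^{(0)}\|$, we have $\|A\|=O(\mathcal N)$.

\emph{Step 2: one half of each column of $B$.} Fix $j$, and write
\[
y_x=\omega^{-jx}\langle x|b_j\rangle,\qquad \beta_x=\re(\bar\varphi_xy_x).
\]
Each set $G$ of the partition equals $G_{j+l}$ for exactly one $l$. Put $n=|G|$, $w=w_{lj}$ and $\beta_G=n^{-1}\sum_{x\in G}\beta_x$. For $x\in G$ we have $\re(\langle w|x\rangle\langle x|b_j\rangle)=\beta_x/\sqrt n$, and so $\re\langle w|b_j\rangle=\sqrt n\,\beta_G$. Equations (\ref{rot}) and (\ref{rot2}) become
\begin{multline}\label{beta}
\beta_x-(1-c)\beta_G=\frac{\sqrt n}{2s}\Big[f(R_l|x\rangle)-A_{xx}+2(1-c)\re\big(\langle w|x\rangle\langle x|A|w\rangle\big)\\
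-\frac{s^2C_{jj}+(1-c)^2\langle w|A|w\rangle}{n}\Big].
\end{multline}
The right-hand side is known from Step 1. The left-hand side is a symmetric operator on $\mathbb R^G$ with eigenvalues in $\{1,c\}$. So (\ref{beta}) defines $(\beta_x)_{x\in G}$. If $A_G$ is the principal submatrix of $A$ on $G$, then
\[
\sum_{x\in G}\beta_x^2=O\Big(n\sum_{x\in G}\big[f(R_l|x\rangle)^2+A_{xx}^2\big]+C_{jj}^2+\|A_G\|^2\Big).
\]
Sum over the $k$ sets, using $n\le2p/k$, $k\le p$ and $\sum_G\|A_G\|^2\le\|A\|^2$. The result is $\|\beta\|=O(\mathcal N)$.

\emph{Step 3: the other half.} For the same $j$, put $r_a=[f(u^+_{aj})-f(u^-_{aj})]/2$. For a symbol, $r_a=\re\langle v_{aj}|b_j\rangle$, that is,
\begin{equation}\label{r}
r_a=\frac1{\sqrt p}\re\Big[y_0+\sum_{x=1}^{(p-1)/2}\omega^{-ax^2}(y_x+y_{-x})\Big].
\end{equation}
Since $p\equiv3\pmod4$, the number $-1$ is not a square modulo $p$. The frequencies $0$ and $\pm x^2$, $1\le x\le(p-1)/2$, are therefore all different, and Parseval's identity gives
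\[
\sum_ar_a^2=(\re y_0)^2+\frac12\sum_{x=1}^{(p-1)/2}|y_x+y_{-x}|^2 .
\]
Thus (\ref{r}) is an invertible real $p\times p$ system for $\re y_0$ and the complex sums $y_x+y_{-x}$, and its inverse has norm at most $\sqrt2$. Step 2 supplied $\im y_0$, $\re y_x$ and $\im y_{-x}$ for $1\le x\le(p-1)/2$. Subtracting, we find all the $y_x$. This defines $b_j$, and
\begin{equation}\label{Bnorm}
\|b_j\|=O(\|r\|+\|\beta\|)=O(\mathcal N)\qquad\text{for each }j.
\end{equation}

\emph{Step 4: the off-diagonal part of $C$.} Let $V_l:\mathcal Q\to\mathcal P$ be the isometry $q_j\mapsto w_{lj}$. Then $R_lg=cg-sV_lg$ for $g\in\mathcal Q$. For $g=g_{lj}$ with $j\ne l$, set
\[
t_{lj}=\frac{f(R_lg)+2sc\re\langle V_lg|Bg\rangle-s^2\langle V_lg|A|V_lg\rangle}{c^2}-\sum_{j'}C_{j'j'}|\langle q_{j'}|g\rangle|^2 .
\]
For a symbol, $t_{lj}=\langle g|C_{\rm off}|g\rangle$, where $C_{\rm off}$ is the off-diagonal part of $C$. Define $C_{\rm off}$ from $t$ by part (b) of the Lemma. Part (a) and (\ref{Bnorm}) give $\|Bg\|=O(\mathcal N)$. Hence
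\begin{equation}\label{Cnorm}
|t_{lj}|=O(\mathcal N),\qquad \|C_{\rm off}\|^2\le100\,k\sum_{j\ne l}t_{lj}^2 .
\end{equation}

\emph{Step 5: norms of the quantizers.} Let $D_e$ be the operator produced by Steps 1--4 from the array $\delta_e$, which equals 1 at the outcome $e$ and 0 elsewhere. Then (\ref{rec}) holds for Hermitian $X$, and by linearity for all $X$. Let $S_\sigma$ be the sum of $\|D_e\|^2$ over the outcomes of type $\sigma$, and put $(\lambda_0,\lambda_1,\lambda_2)=(p,1,p/k)$.

Suppose a real linear functional satisfies $|\ell(f)|=O(\mathcal N)$. Its restriction to arrays of type $\sigma$ has norm $O(\sqrt{\lambda_\sigma})$, so the sum of $\ell(\delta_e)^2$ over that type is $O(\lambda_\sigma)$. By (\ref{Bnorm}) and (\ref{Cnorm}), this applies to the $2pk$ real coordinates of $B$ and to the $k(k-1)$ numbers $t_{lj}$. The blocks $B$, $B^\dagger$ and $C_{\rm off}$ therefore contribute $O(\lambda_\sigma W)$ to $S_\sigma$, where $W=pk+k^3$.

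The contribution of $A$ and of the diagonal of $C$ follows from (\ref{Anorm}). It is at most $d+pk$ for type 0, and zero for type 2. An outcome of type 1 makes one $\gamma_{a\xi}$ equal to 1 and the others zero, so the $pd$ outcomes of this type contribute at most $pd$. Altogether,
\[
S_0=O(pW),\qquad S_1\le pd+O(W),\qquad S_2=O(pW/k).
\]
Since $\Delta_a\le\sum_\alpha\|D_{a\alpha}\|^2$, the Cauchy--Schwarz inequality within each type gives
\begin{equation}\label{sum}
\sum_a\sqrt{\Delta_a}\le\sqrt{S_0}+\sqrt{pS_1}+\sqrt{kS_2}\le p\sqrt d+O\big(\sqrt{pW}\big).
\end{equation}
Because $p\le d-1$, we have $p\sqrt d\le(d+1)\sqrt{d-1}$. Substitution into (\ref{eta}) proves (\ref{main}).

\emph{Step 6: choice of $p$.} For all large $x$, the interval $(x-x^{0.53},x]$ contains a prime $p\equiv3\pmod4$. This is the case of a fixed modulus in Kumchev's estimate for primes in progressions and short intervals \cite{kumchev}. Taking $x=d-1$ gives $k=O(d^{0.53})$, so the error term in (\ref{main}) is $O(d^{-0.205})$.

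The finitely many remaining dimensions affect only the constant, provided that each has some scheme of $d+1$ bases. Prime dimensions have MUBs. For composite $d\le14$ take $p=3$ or $p=7$. For larger composite $d$, use the fact that a prime $p\equiv3\pmod4$ lies between $n$ and $2n$ for every $n\ge7$ \cite{breusch}, with $n=\lceil d/2\rceil$. $\blacksquare$

\medskip
The conclusion $\eta\to1$ requires only $k=o(d^{2/3})$. The exponent $0.53$ serves to fix the rate.

The same bases are asymptotically optimal, per parameter, for the volume criterion of Wootters and Fields \cite{wf}. Choose an orthonormal basis in each of the $d+1$ spaces ${\rm span}_\alpha\widetilde\Pi_{a\alpha}$, and let $\mathcal G$ be the Gram matrix of their union. Then $\det\mathcal G\le1$, with equality exactly for MUBs. The squared norms of the $d-1$ dual vectors belonging to the basis $a$ sum to $\Delta_a$. Hadamard's inequality and the inequality of arithmetic and geometric means give
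\[
\det\mathcal G^{-1}\le\prod_a\Big(\frac{\Delta_a}{d-1}\Big)^{d-1}\le\eta^{d^2-1}.
\]
Hence $(\det\mathcal G)^{1/(d^2-1)}=1-O(d^{-1/5})$.

\section{Approximately unbiased bases}

The bases of Section 3 have some large overlaps. Uniformly small overlaps can be obtained by starting from a prime above $d$ and removing dimensions.

\textbf{Proposition 2}. In every dimension there are $d+1$ orthonormal bases that admit quantizers and satisfy
\begin{equation}\label{amub}
|\langle a\alpha|b\beta\rangle|^2=\frac{1+O(d^{-1/5})}{d}\qquad\text{for all }a\ne b\text{ and all }\alpha,\beta .
\end{equation}

\textit{Proof}. By Proposition 1 we may assume that $d$ is large. For large $x$ there is a prime in $[x-x^{0.525},x]$ \cite{bhp}. So we can choose a prime $p=d+k$ with $1\le k=O(d^{0.525})$. Take $p+1$ MUBs of $\mathbb C^p$, labelled $0,\dots,p$. From each basis $b$, independently, select $k$ distinct vectors uniformly at random and multiply them by independent random signs. Let $V_b$ be the $p\times k$ matrix with these columns, and put $E=V_0$.

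We claim that, with probability tending to 1, the following bounds hold simultaneously:
\begin{align}
\|V_a^\dagger V_b\|_{\op}&\le\mu:=\sqrt{8k\log p/p}&&(a\ne b),\label{e1}\\
|\langle v|EE^\dagger|v'\rangle|&=O\big(\sqrt{k\log p}/p\big)&&(a\ne b,\ a\ne0,\ b\ne0),\label{e2}\\
|\langle v|V_bE^\dagger|v'\rangle|&=O\big(\sqrt{k\log p}/p\big)&&(a\ne b,\ b\ne0).\label{e3}
\end{align}
Here $v$ runs over the basis $a$ and $v'$ over the basis $b$.

For (\ref{e1}) we use the matrix Chernoff bound for sampling without replacement \cite[Theorem 2.2]{tropp}, in the following special case. If positive semidefinite $k\times k$ matrices of operator norm at most $\nu$ are sampled, and their sum has mean $\nu I$, then the operator norm of the sum exceeds $t\nu$ with probability at most $k(e/t)^t$, for $t\ge1$. Given $V_a$, the matrix $V_a^\dagger V_bV_b^\dagger V_a$ is such a sum, with summands $V_a^\dagger|v'\rangle\langle v'|V_a$ and $\nu=k/p$. For $t=8\log p$ the failure probability is at most $kp^{-8}$ per pair.

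The quantity in (\ref{e2}) is a sum of $k$ terms of modulus $1/p$, sampled without replacement. Its mean $(k/p)\langle v|v'\rangle$ has modulus at most $\sqrt k/p$. The quantity in (\ref{e3}) is a sum of $k$ terms of modulus $1/p$ with independent signs. Hoeffding's inequality \cite{hoeffding} covers both cases: a sum of $k$ real terms in $[-1/p,1/p]$ deviates from its mean by more than $t\sqrt k/p$ with probability at most $2e^{-t^2/2}$. Apply it to real and imaginary parts with $t=4\sqrt{\log p}$. There are $O(p^4)$ pairs $v,v'$, so a union bound proves the claim.

Fix a choice for which (\ref{e1})--(\ref{e3}) hold. For $b\ne0$ define
\[
Y_b=E-V_b,\qquad M_b=(I-E^\dagger V_b)^{-1},\qquad U_b=I-Y_bM_bY_b^\dagger ,
\]
and let $U_0=I$. Since $\mu\to0$, the inverse exists and $\|M_b-I\|_{\op}\le2\mu$. The identity $Y_b^\dagger Y_b=M_b^{-1}+(M_b^\dagger)^{-1}$ shows that $U_b$ is unitary. The identity $Y_b^\dagger V_b=-M_b^{-1}$ shows that $U_bV_b=E$. Hence $U_b$ maps the $d$ unselected vectors of the basis $b$ to an orthonormal basis of the common space $\ker E^\dagger\cong\mathbb C^d$.

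Let $v,v'$ be unselected vectors of bases $a\ne b$, with $b\ne0$. Put $u=U_av$ and $u'=U_bv'$. Then $u'-v'=-Y_bM_bE^\dagger v'$. Unbiasedness gives $\|E^\dagger v'\|=\sqrt{k/p}$ and $\|Y_b^\dagger v\|\le2\sqrt{k/p}$, where $E^\dagger v=0$ if $a=0$. Therefore
\[
\langle v|u'-v'\rangle=-\langle v|EE^\dagger|v'\rangle+\langle v|V_bE^\dagger|v'\rangle+O(\mu k/p).
\]
If $a=0$, then $u=v$ and there is no further correction. If $a\ne0$, the term $\langle u-v|v'\rangle$ is estimated symmetrically. In that case (\ref{e1}) also gives $\|Y_a^\dagger Y_b-I\|_{\op}\le3\mu$, whence
\[
\langle u-v|u'-v'\rangle=\langle v|EE^\dagger|v'\rangle+O(\mu k/p).
\]
In both cases, (\ref{e2}) and (\ref{e3}) imply
\[
\sqrt p\,\big|\langle u|u'\rangle-\langle v|v'\rangle\big|=O\Big(\big(\sqrt{k/p}+k^{3/2}/p\big)\sqrt{\log p}\Big)=O(d^{-1/5}).
\]
As $|\langle v|v'\rangle|^2=1/p=(1+O(k/d))/d$, any $d+1$ of the new bases satisfy (\ref{amub}).

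It remains to ensure that quantizers exist. This is equivalent to the nonvanishing of the Gram determinant of the operators $\widetilde\Pi_{a\alpha}$, $\alpha\le d-2$. That determinant is a real-analytic function on the connected manifold $U(d)^{d+1}$, and it is not identically zero by Proposition 1. An arbitrarily small perturbation of the bases therefore makes it nonzero and preserves (\ref{amub}). $\blacksquare$

\section{Star-product scheme}

Abbreviate an outcome $(a,\alpha)$ by $e$. Dequantizers $\Pi_e$ and quantizers $D_e$ define the star product \cite{mmm,fm}
\[
f_{XY}(e_3)=\sum_{e_1,e_2}f_X(e_1)f_Y(e_2)K(e_1,e_2,e_3),\qquad K=\Tr[D_{e_1}D_{e_2}\Pi_{e_3}],
\]
and the dual kernel $K^{\rm dual}=\Tr[\Pi_{e_1}\Pi_{e_2}D_{e_3}]$. Section 3 thus provides an explicit scheme on the minimal number of bases in every dimension. By (\ref{dist}), its centred quantizers have the weighted MUB form $\tau_a\widetilde\Pi_{a\alpha}$ up to a relative mean square error $O(d^{-1/5})$. With about twice as many bases, this form can be made exact.

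\subsection{Quantizers of exact MUB form}

Let $p\ge d$ be an odd prime. Give the standard basis $\{|x\rangle\}_{x=0}^{d-1}$ the weight $\tau=1$. Give the weight $\tau=d/(2p)$ to each of the $2p$ orthonormal bases
\[
|a,\theta;\alpha\rangle=\frac1{\sqrt d}\sum_{x=0}^{d-1}\exp\Big[2\pi\ii\Big(\frac{ax^2}p+\frac{(2\alpha+\theta)x}{2d}\Big)\Big]|x\rangle,\qquad a\in\mathbb Z_p,\ \theta\in\{0,1\}.
\]
The use of a nonlinear phase taken from a slightly larger group is due to \cite{mg}. There, terms that wrap around modulo $d$ are removed by an extra cyclic group, of order 3 when $d$ is even. The half-step shift $\theta$ removes them for either parity.

\textbf{Proposition 3}. These $2p+1$ bases have the quantizers
\begin{equation}\label{exact}
D_e=\tau_e\Big(\Pi_e-\frac I{d+1}\Big),
\end{equation}
and $\eta=1$. In particular, $2d+O(d^{0.525})$ bases attain the MUB error exactly in every dimension.

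\textit{Proof}. Consider the $(x,y)$ entry of $\sum_e\tau_e\Tr[X\Pi_e]\Pi_e$, with the sum restricted to the nonstandard bases. The number $2\alpha+\theta$ runs over $\mathbb Z_{2d}$. So the coefficient of $X_{x'y'}$ equals 1 if
\[
x-y\equiv x'-y'\pmod{2d},\qquad x^2-y^2\equiv x'^2-y'^2\pmod p,
\]
and it vanishes otherwise. All indices lie in $[0,d-1]$, so the first congruence is an equality. The second then reads $2(x-y)(x-x')\equiv0\pmod p$. Hence the entry is $X_{xy}$ for $x\ne y$, and $\Tr X$ for $x=y$. Adding the standard basis, we obtain the 2-design identity
\begin{equation}\label{design}
\sum_e\tau_e\Tr[X\Pi_e]\,\Pi_e=X+I\Tr X .
\end{equation}
The weights of the bases sum to $d+1$, so (\ref{exact}) satisfies (\ref{rec}). Also $\Delta_a=\tau_a^2(d-1)$, which gives $\eta=1$. By \cite{bhp} one can take $p=d+O(d^{0.525})$. $\blacksquare$

\subsection{Kernels and Lie algebraic structure}

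For these bases write $\Gamma_{12}=\Tr[\Pi_{e_1}\Pi_{e_2}]$ and $T_{123}=\Tr[\Pi_{e_1}\Pi_{e_2}\Pi_{e_3}]$. Substituting (\ref{exact}) into the kernels gives
\[
K=\tau_{e_1}\tau_{e_2}\Big(T_{123}-\frac{\Gamma_{13}+\Gamma_{23}}{d+1}+\frac1{(d+1)^2}\Big),\qquad
K^{\rm dual}=\tau_{e_3}\Big(T_{123}-\frac{\Gamma_{12}}{d+1}\Big).
\]
Applying (\ref{design}) to $X=\Pi_{e_1}\Pi_{e_2}$ gives
\begin{align*}
\Tr[\Pi_{e_1}\Pi_{e_2}\Pi_{e_3}\Pi_{e_4}]&=\sum_e\tau_eT_{12e}T_{e34}-\Gamma_{12}\Gamma_{34},\\
[\Pi_{e_1},\Pi_{e_2}]&=2\ii\sum_e\tau_e(\im T_{12e})\,\Pi_e .
\end{align*}
With unit weights and MUB overlaps, these expressions reduce to the kernels, the four-product relation and the structure constants of \cite{fm}. In weighted form they hold for every $d$.

\section{Spin $5/2$ and Stern--Gerlach measurements}

The first spin not covered by MUB-tomography is $5/2$, with $d=6$. Here Section 3 applies with $p=k=3$ and $G_j=\{j\}$. The seven settings are:
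\begin{itemize}
\item the reference basis;
\item three bases $\{(v_{aj}\pm q_j)/\sqrt2\}_{j=0}^2$, for $a=0,1,2$;
\item three bases, for $l=0,1,2$, made of the vectors $c|x\rangle+s\bar\varphi_x\omega^{-jx}q_j$ with $x=j+l$, and the vectors $R_lg_{lj}$, where $j=0,1,2$.
\end{itemize}
Steps 1--4 reconstruct any state from these data. Our constants were chosen to keep the proof short, and we make no claim that $\eta$ is close to 1 in so small a dimension.

For any spin, each basis can be measured by applying a unitary before a Stern--Gerlach magnet. As for MUBs \cite{fm}, this requires control beyond spatial rotations. The estimates leading to (\ref{sum}) show how the particles are shared among the settings. The $k+1$ settings of types 0 and 2 together receive a fraction $O(d^{-1/5})$, and all other particles go to the $p$ settings of type 1.

\section{Conclusions}

We have shown that the absence of a full set of MUBs has no asymptotic cost in linear tomography. In every dimension, $d+1$ explicit projective measurements reach the MUB error up to a factor $1+O(d^{-1/5})$. The number of bases cannot be reduced, and the factor cannot be less than 1. Every dimension also admits $d+1$ informationally complete bases that are unbiased up to the same relative error. With $(2+o(1))d$ bases, the closed formulas of the MUB star-product scheme hold exactly in weighted form.

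Proposition 1 concerns the orientation-averaged error with unequal numbers of copies per basis, and it does not bound the error for the worst state. Propositions 1 and 2 use different families of bases. We leave open whether one family can have both properties, and whether $\eta=1$ can always be attained with $(1+o(1))d$ bases.

\begin{thebibliography}{99}
\bibitem{ivanovic} Ivanovi\'c I D 1981 \textit{J. Phys. A: Math. Gen.} \textbf{14} 3241
\bibitem{wf} Wootters W K and Fields B D 1989 \textit{Ann. Phys.} \textbf{191} 363
\bibitem{scott} Scott A J 2006 \textit{J. Phys. A: Math. Gen.} \textbf{39} 13507
\bibitem{rs} Roy A and Scott A J 2007 \textit{J. Math. Phys.} \textbf{48} 072110
\bibitem{fm} Filippov S N and Man'ko V I 2010 Mutually unbiased bases: tomography of spin states and star-product scheme, arXiv:1008.2675
\bibitem{mmm} Man'ko O V, Man'ko V I and Marmo G 2002 \textit{J. Phys. A: Math. Gen.} \textbf{35} 699
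\bibitem{review} McNulty D and Weigert S 2024 Mutually unbiased bases in composite dimensions -- a review, arXiv:2410.23997
\bibitem{openai} OpenAI 2026 The maximum number of mutually unbiased bases in dimension six, preprint, github.com/openai/math
\bibitem{cwt} C\'ardenes Wuttig M and Tindall J 2026 Using topology to reveal all mutually unbiased bases in dimension six, arXiv:2611.06917
\bibitem{mg} McConnell G and Gross D 2007 Efficient 2-designs from bases exist, arXiv:0710.1502
\bibitem{xiao} Xiao T, Wang Y, Xia Y, Li Z and Zhou X 2025 $d+1$ measurement bases are sufficient for determining $d$-dimensional quantum states: theory and experiment, arXiv:2507.11204
\bibitem{jm} Jasper J and Mixon D G 2025 Nearly tight weighted 2-designs in complex projective spaces of every dimension, arXiv:2501.14938
\bibitem{zw} Zhu X and Wang Y 2026 Uniformly stable minimal Weyl--Heisenberg measurements approaching the SIC benchmark, arXiv:2608.11850
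\bibitem{krsw} Klappenecker A, R\"otteler M, Shparlinski I E and Winterhof A 2005 \textit{J. Math. Phys.} \textbf{46} 082104
\bibitem{sw} Shparlinski I E and Winterhof A 2006 Constructions of approximately mutually unbiased bases \textit{Lecture Notes in Computer Science} \textbf{3887} 793
\bibitem{kumchev} Kumchev A 2002 The difference between consecutive primes in an arithmetic progression \textit{Q. J. Math.} \textbf{53} 479
\bibitem{breusch} Breusch R 1932 \textit{Math. Z.} \textbf{34} 505
\bibitem{bhp} Baker R C, Harman G and Pintz J 2001 \textit{Proc. London Math. Soc.} \textbf{83} 532
\bibitem{tropp} Tropp J A 2011 Improved analysis of the subsampled randomized Hadamard transform \textit{Adv. Adapt. Data Anal.} \textbf{3} 115
\bibitem{hoeffding} Hoeffding W 1963 \textit{J. Amer. Statist. Assoc.} \textbf{58} 13
\end{thebibliography}

\end{document}
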